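\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Pb}{\mathsf P}
\newcommand{\EV}{\mathsf E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\ve}{\varepsilon}

\title{Pointwise and minimax change detection and identification\\ in arbitrarily many streams with composite hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an unknown time an unknown subset of $N$ data streams changes, each affected stream to its own unknown parameter value. We find, to first order, the smallest delay with which the change can be detected and every stream classified, when false alarms and misidentifications are controlled at all change points. The result is uniform in $N$, in the affected subset, in the parameters and in the relative size of the two error levels. One procedure attains this delay at every parameter configuration. When $N$ grows, Kullback--Leibler numbers no longer determine the answer. It involves R\'enyi divergences, a penalty for confusion with a later change, and the number of streams that can hide in the noise of the others. The last quantity brings the detection boundary for sparse mixtures into the identification delay. The pointwise theorem covers exponential families and finite Markov chains. The minimax theorem covers more general dependent models, including autoregressions.
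\end{abstract}

\section{Introduction}

In network security, fault diagnosis and disease surveillance, a monitoring system must report which streams have changed, and how, as well as raise an alarm. Nikiforov \cite{Nik} formulated this detection-identification problem for independent observations, and Lai \cite{Lai00} and Tartakovsky \cite{Tar} extended it to dependent data. Pergamenchtchikov, Tartakovsky and Spivak \cite{PTS} proved pointwise and minimax optimality for composite hypotheses. In their theory the number $N$ of streams is fixed, one stream is affected, and the minimax risk ranges over change points of smaller order than the delay. Warner and Fellouris \cite{WF1,WF2} studied misidentification at late change points. In \cite{WF2} they control it uniformly for the min-CuSum rule with one affected stream, and leave concurrent changes open.

In applications $N$ is large and the number of affected streams is unknown. For this regime, Xie and Siegmund \cite{XS} and Chan \cite{Chan} treat detection without identification. Chen, Wang and Samworth \cite{CWS} estimate the affected set in a Gaussian model, with optimality up to logarithmic factors. The related theory of sequential multiple testing has no change point. Its optimality results for a common stopping time keep $N$ fixed \cite{SF,Xing,LS}, and those of \cite{XF} let $N$ grow but concern the average sample size per stream. The fixed-sample threshold for exact recovery of Gaussian signals is given in \cite{BNST}.

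The goal of this paper is a sharp theory with no restriction on $N$, on the affected subset or on the change point. We show that the optimal delay is the largest of three terms, defined in \eqref{eq:t12}--\eqref{eq:t3}. The first is the cost of detection. The second is the cost of excluding a \emph{later} change with a different affected set. The third is the cost of excluding a wrong label for a single stream.

The third term is where composite hypotheses make a difference. To exclude that some stream with parameter $v$ was overlooked, one must correct for the number of such streams. This number is unknown. We prove that the right correction is the largest number of streams near $v$ that the data cannot rule out. It can be a power of $N$ even when no stream has a parameter near $v$, and the delay then lies strictly between the values given by the true count and by the number of affected streams (Section~\ref{sec:hidden}).

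Several ideas are borrowed. The change of measure and the scanning of windows go back to Lorden \cite{Lor} and Lai \cite{Lai98}. Estimating the multiplicity in a Bonferroni correction is due to Schweder and Spj{\o}tvoll \cite{SS}. Our hiding capacity is a local Hellinger modulus in the sense of Donoho and Liu \cite{DL}. The confidence set that estimates it uses tests in the manner of Birg\'e \cite{Bir}, and is used as in Ignatiadis and Wager \cite{IW}.

Section~\ref{sec:not} gives the model and the criteria, and Section~\ref{sec:cond} the conditions and the formula for the delay. Section~\ref{sec:proc} defines the procedure and bounds its error probabilities. Section~\ref{sec:lb} proves the lower bounds. Section~\ref{sec:ub} proves the upper bounds and the main result, Theorem~\ref{th:main}. Examples are in Section~\ref{sec:ex}.

\section{Basic notation}\label{sec:not}

We observe $N\ge2$ independent streams $(X_{i,n})_{n\ge1}$, which generate the filtration $(\Fc_n)$. The parameter set $\Theta=\Theta_0\cup\dots\cup\Theta_M$, $M\ge1$, is a union of disjoint nonempty compact subsets of a metric space. Here $\Theta_0=\{0\}$, and the symbol $0$ stands for the pre-change parameter. The \emph{label} of $u\in\Theta_q$ is $\lambda(u)=q$. For $M=1$ the label says whether a stream is affected; for $M>1$ it also gives the kind of change. A \emph{pair} is a point $(u,v)\in\Theta^2$ with $\lambda(u)\ne\lambda(v)$.

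Each $u$ specifies positive conditional densities $f_{u,t}(x_t\mid x_1,\dots,x_{t-1})$. A \emph{configuration} is a vector $\theta\in\Theta^N$ other than $(0,\dots,0)$. Under $\Pb_{\nu,\theta}$, stream $i$ follows $f_0$ up to time $\nu\ge0$ and $f_{\theta_i}$ afterwards. Under $\Pb^*$ there is no change. Put
\[
Z_i^{uv}(l,n)=\sum_{t=l+1}^n\log\frac{f_{u,t}}{f_{v,t}}(X_{i,t}\mid X_{i,1},\dots,X_{i,t-1}).
\]
Let $\lambda(\theta)$ be the vector of labels, $N_q$ the number of streams with label $q$, and $k=N-N_0$ the number of affected streams. The histogram of $\theta$ is $G_\theta=\sum_i\delta_{\theta_i}$.

A procedure $\delta=(T,d)$, possibly randomized, consists of a stopping time $T\ge1$ and a decision $d\in\{0,\dots,M\}^N$ taken at time $T$. It belongs to $\Hc(\alpha,\beta)$ if, for all $n\ge1$, $\nu\ge0$ and all configurations,
\begin{equation}\label{eq:class}
\Pb^*(T=n\mid T\ge n)\le\alpha,\qquad
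\Pb_{\nu,\theta}\big(T<\infty,\ d\ne\lambda(\theta)\mid T>\nu\big)\le\beta .
\end{equation}
The first constraint bounds the conditional false alarm probability in any $m$ consecutive steps by $m\alpha$, and gives $\EV^*T\ge1/\alpha$. Write
\[
c=|\log\beta|,\qquad L=\log(N/\beta).
\]
\emph{All limits are taken as $\beta\to0$ and are uniform in $N\ge2$, $\alpha\in(0,1)$ and $\theta$.}

Fix $r\ge1$ and let $\Rc_{\nu,\theta}(\delta)=\EV_{\nu,\theta}[(T-\nu)^r\mid T>\nu]$. A rule tailored to one particular subset of streams need not pay for searching among subsets. We therefore define the pointwise risk as a local worst case. Let
\[
\Nc(\theta)=\{\theta':\ G_{\theta'}\le LG_\theta,\ \ \|G_{\theta'}-G_\theta\|\le k/L\},
\]
where the norm is total variation. This set contains the permutations of $\theta$, and nothing else if $k<L$. Its other members use the same parameter values and differ from a permutation of $\theta$ in $o(k)$ places. The \emph{pointwise} and \emph{minimax} risks are
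\[
\Rc_\theta(\delta)=\sup_{\theta'\in\Nc(\theta)}\ \sup_{\nu\ge0}\Rc_{\nu,\theta'}(\delta),\qquad
\Rc_{\mathbf N}(\delta)=\sup_{\theta\in\Theta(\mathbf N)}\ \sup_{\nu\ge0}\Rc_{\nu,\theta}(\delta),
\]
where $\Theta(\mathbf N)$ is the set of configurations with label counts $\mathbf N=(N_0,\dots,N_M)$.

\section{Main conditions}\label{sec:cond}

Suppose that for pairs $(u,v)$ and $s\in[0,1]$ we are given a function
\[
\psi(s;u,v)=\psi(1-s;v,u)=s(1-s)\Psi(s;u,v),
\]
concave and continuously differentiable in $s\in(0,1)$, with $\Psi$ positive and jointly continuous. For i.i.d.\ data, $\psi=-\log\int f_u^sf_v^{1-s}$. Put
\[
I(u,v)=\Psi(1;u,v),\qquad D_\rho(u,v)=(1+\rho)\,\psi\Big(\frac{\rho}{1+\rho};u,v\Big),\quad\rho\ge0.
\]
These are the Kullback--Leibler rate and the R\'enyi rate of order $\rho/(1+\rho)$. The function $D_\rho$ is concave and nondecreasing in $\rho$. Uniformly over pairs,
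\begin{equation}\label{eq:Dlim}
D_\rho(u,v)\uparrow I(u,v)\quad(\rho\uparrow\infty),\qquad D_\rho(u,v)/\rho\uparrow I(v,u)\quad(\rho\downarrow0).
\end{equation}
Let $I(u)=I(u,0)$, $I_*=\min_{u\ne0}I(u)$, $I^*=\max I(u,v)$ and $I_\theta=\sum_{i:\theta_i\ne0}I(\theta_i)$.

The conditions concern a single stream. Let $\EV_u$ refer to a stream that follows $f_u$ from the start, and let $p_u^n$ be the density of its first $n$ observations.

\medskip\noindent$(\mathbf A_1)$ \emph{For all $s\in(0,1)$ and $\eta>0$ there are $\zeta>0$ and $C<\infty$ with the following property. For every pair $(u,v)$, all $l\ge0$, $n\ge1$ and every history up to time $l$, a stream that follows $f_{v'}$ on $(l,l+n]$ with $\operatorname{dist}(v',v)\le\zeta$ satisfies}
\[
\EV\big[e^{sZ^{uv}(l,l+n)}\mid\text{history}\big]\le Ce^{-n(\psi(s;u,v)-\eta)} .
\]

\noindent$(\mathbf A_2)$ \emph{As $n\to\infty$, uniformly over pairs and over $l\ge0$, and for each $s\in(0,1)$,}
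\[
\frac1n\EV_u\big(Z^{uv}(l,l+n)-nI(u,v)\big)^+\to0,\qquad
\frac1n\log\EV_ue^{-(1-s)Z^{uv}(l,l+n)}\to-\psi(s;u,v).
\]

\noindent$(\mathbf A_3)$ \emph{(i) There are an integer $r_0\ge0$, a number $\pi>0$ and a set $A$ of blocks of $r_0$ observations with the following property. After any history, and under any $f_u$, the next block falls in $A$ with probability at least $\pi$. After such a block the stream continues, independently of its past, with the densities $p_u^n$. (ii) For every $C$ there is $C'$ such that, for all $n\ge1$, the mixtures of $\{p_u^n:u\in\Theta\}$ are covered by $\exp(C'n^{C'})$ balls of radius $e^{-Cn}$ in $L^1$.}

\medskip
Conditions $(\mathbf A_1)$ and $(\mathbf A_2)$ are assumed throughout, and $(\mathbf A_3)$ only where stated. For i.i.d.\ data, $(\mathbf A_3)$(i) holds with $r_0=0$. For finite $\Theta$, $(\mathbf A_3)$(ii) is automatic.

We now define the optimal delay. Let $\Vc$ be a partition of $\Theta$ into at most $c$ Borel \emph{cells}, each inside one class $\Theta_q$. If $\Theta$ is finite, the cells are its points. Put $k_U=G_\theta(U)$. Call $(U,V)$ \emph{active} if $k_U\ge1$ and the two cells have different labels. Let $D_\rho(U,V)$ be the infimum of $D_\rho$ over $U\times V$, and set
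\[
\tau_{UV}(b,a,I)=\inf_{\rho>0}\frac{b+\rho a}{\min\{D_\rho(U,V),I\}},\qquad\tau_{UV}(b,a)=\tau_{UV}(b,a,\infty).
\]
For a finite measure $G\ge0$ on $\Theta$ write $Gp^n=\int p_u^n\,G(du)$, and let $\mathsf h^2(g,g')=\int(\sqrt g-\sqrt{g'})^2$. The \emph{hiding capacity} of the cell $V$ is
\begin{equation}\label{eq:kappa}
\kappa_n(V)=\sup\big\{G(V):\ G\ge0,\ \mathsf h^2(Gp^n,G_\theta p^n)\le1\big\}.
\end{equation}
Finally, with maxima over active $(U,V)$ and $\max\varnothing=0$,
\begin{align}
t_1&=\frac{|\log\alpha|+\log\binom Nk}{I_\theta},\qquad
t_2=\max_{V\ne\{0\}}\tau_{UV}(c,\log k_U,I_\theta),\label{eq:t12}\\
t_3&=\min\big\{n\ge1:\ n\ge\max\tau_{UV}\big(c+\log\kappa_n(V),\log k_U\big)\big\},\qquad
n_\theta=\max\{t_1,t_2,t_3\}.\label{eq:t3}
\end{align}
Define $t_3^+$ and $n_\theta^+$ in the same way, with $1+N_{\lambda(V)}$ in place of $\kappa_n(V)$.

\begin{lemma}\label{le:basic}
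The following hold, with constants that do not depend on $\Vc$.
\begin{enumerate}
\item[(i)] For each $\ve>0$ there is a finite set $\Gc\subset(0,\infty)$ such that restricting $\rho$ to $\Gc$ increases $\tau_{UV}(b,a,I)$ by a factor of at most $1+\ve$, for all $a,b\ge0$ and $I\ge I_*$. Hence, if $a,b=O(L)$, changing them by $o(L)$ changes $\tau_{UV}$ by $o(L)$.
\item[(ii)] $\kappa_n(V)$ is nonincreasing in $n$, and $1+k_V\le\kappa_n(V)\le4N$. If $B\ge1$, $G_1\le BG_\theta$ and $\mathsf h^2(Gp^n,G_1p^n)\le B$, then $G(V)\le B\kappa_n(V)$.
\item[(iii)] $t_3$ and $t_3^+$ are of order $L$. Both $n_\theta$ and $n_\theta^+$ are of order $L+|\log\alpha|/k$, and are at least
\begin{equation}\label{eq:floor}
c/I_\theta+(\log^+N_0)/I_* .
\end{equation}
If $N_0\ge1$, then $t_2$ is at least \eqref{eq:floor}.
\item[(iv)] For $\theta'\in\Nc(\theta)$ we have $n_{\theta'}\le(1+o(1))n_\theta$ and $n^+_{\theta'}\le(1+o(1))n^+_\theta$.
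\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Dlim}, choose $\rho_1<\rho_2$ so that, for all pairs,
\begin{equation}\label{eq:ends}
D_{\rho_1}(u,v)\le I_*,\qquad \frac{D_{\rho_1}(u,v)}{\rho_1}\ge\frac{I(v,u)}{1+\ve},\qquad D_{\rho_2}(u,v)\ge\frac{I(u,v)}{1+\ve}.
\end{equation}
Let $\Gc$ be a grid from $\rho_1$ to $\rho_2$ with successive ratios at most $1+\ve$. Replace $\rho<\rho_1$ by $\rho_1$, replace $\rho>\rho_2$ by $\rho_2$, and round any other $\rho$ up. Each replacement costs a factor of at most $1+\ve$. The restricted minimum is Lipschitz in $(a,b)$, which gives the second claim.

(ii) Monotonicity is the data processing inequality. Adding a unit mass in $V$ costs at most $1$, since $\mathsf h^2$ is bounded by the $L^1$ distance. The constraint in \eqref{eq:kappa} forces $\sqrt{G(\Theta)}\le\sqrt N+1$. For the last claim, $\mathsf h^2$ is jointly convex and homogeneous, hence subadditive. So $(G_\theta-G_1/B)+G/B$ satisfies the constraint in \eqref{eq:kappa}.

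(iii) Taking $\rho=1$ gives $t_2,t_3,t_3^+=O(L)$. Since $D_\rho\le\min(1,\rho)I^*$ and some cell holds at least $N/c$ streams, $t_3$ and $t_3^+$ are at least $(L-\log c)/I^*$. Also $kI_*\le I_\theta\le kI^*$ and $\log\binom Nk\le k\log N$. If $N_0\ge1$, take $U=\{0\}$ and let $V$ contain a minimizer of $I(\cdot)$. Then $D_\rho(U,V)\le\rho I_*$, so $t_2$ is at least \eqref{eq:floor}. If $N_0=0$, use $D_\rho(U,\{0\})\le I_\theta$ in $t_3$ and $t_3^+$.

(iv) Passing to $\theta'$ multiplies each count by at most $L$. By (ii) the same is true of each $\kappa_n(V)$. It changes $I_\theta$ by a factor $1+O(1/L)$, and $\log\binom Nk$ by at most $(k/L)\log N\le k$. Now use (i)--(iii).
\end{proof}

\section{The detection-identification procedure}\label{sec:proc}

Fix $\ve\in(0,1/10)$, the grid $\Gc$ of Lemma~\ref{le:basic}, and a sufficiently fine partition $\Vc$. In this section and in Proposition~\ref{pr:delay}, constants may depend on these choices and on the model, but not on $N,\alpha,\beta,\theta$. Put
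\[
w_m=\lceil C_0(L+|\log\alpha|/m)\rceil,\qquad h_m=c+3\log w_m+C_1,\qquad w=w_1,\qquad H=h_1 .
\]
Here $C_0$ is so large that $w_k\ge3\max(n_\theta,n_\theta^+)$ for all $\theta$, and $C_1>0$ is chosen in Lemma~\ref{le:pmi}.

\subsection{Evidence against a cell}

For cells $U,V$ with different labels fix $u\in U$ and $v\in V$. For $\rho\in\Gc$ and $s=\rho/(1+\rho)$ put
\[
\xi_i^{UV\rho}(l,n)=sZ_i^{uv}(l,n)+(1-\ve)(1-s)(n-l)D_\rho(U,V)-\log C .
\]
Let $\exp Y_i^V(l,n)$ be the average of $\exp\xi_i^{UV\rho}(l,n)$ over $U$ and $\rho$. Apply $(\mathbf A_1)$ to $(u,v,s)$ and to $(v,u,1-s)$, and note that $\psi(s;u,v)\ge(1-s)D_\rho(U,V)$. For a fine partition and a suitable $C$, this gives, with another constant $C'$,
\begin{align}
\EV\big[e^{Y_i^V(l,n)}\mid\Fc_l\big]&\le1&&\text{if stream $i$ has a parameter in $V$ on $(l,n]$},\label{eq:T1}\\
\EV\big[e^{-Y_i^V(l,n)/\rho}\mid\Fc_l\big]&\le C'e^{-(1-\ve)(n-l)D_\rho(U,V)/\rho}&&\text{if it has a parameter in $U$ there}.\label{eq:T2}
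\end{align}
By \eqref{eq:ends} we may also assume that, for nonnull cells $U,V$ and $u\in U$,
\begin{equation}\label{eq:rates}
(1-\ve)D_{\rho_2}(U,\{0\})\ge(1-3\ve)I(u),\qquad(1-\ve)D_{\rho_1}(\{0\},V)/\rho_1\ge(1-3\ve)I_* .
\end{equation}

\subsection{Upper confidence bounds for the multiplicities}

On a window $(l,n]$, let $R_V$ be the number of streams with $Y_i^V(l,n)\le\log2$. The \emph{crude bound} is $K_V^\circ=4R_V+8H$.

The \emph{refined bound} $K_V'$ is used if $(\mathbf A_3)$ holds, $V\ne\{0\}$ and $n'=n-l-r_0\ge1$. Otherwise put $K_V'=\infty$. Let $J$ be the set of streams whose first $r_0$ observations in the window fall in $A$, and let $\mathbf X_i$ be their remaining $n'$ observations. Let $\mathcal P$ be a smallest $1$-net in $L^1$ of the set $\{Gp^{n'}:G(\Theta)\le N\}$, and put $\Lambda=H+\log(2|\mathcal P|^2)$. Let $\mathcal C$ consist of the measures $G\ge0$ with $G(\Theta)\le N$ such that
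\[
\Big|\sum_{i\in J}\phi(\mathbf X_i)-\int\phi\,Gp^{n'}\Big|\le\Big(2\Lambda\int\phi^2\,Gp^{n'}\Big)^{1/2}+\Lambda
\quad\text{for all }\phi=\frac{g_1-g_2}{g_1+g_2},\ \ g_1,g_2\in\mathcal P,
\]
where $0/0=0$. With $\sup\varnothing=0$, define
\[
K_V'=\frac2\pi\Big(H+\sup_{G\in\mathcal C}G(V)\Big),\qquad K_V(l,n)=\min\{K_V^\circ,K_V',N\},\qquad K_+=\sum_{V\ne\{0\}}K_V .
\]

\begin{lemma}\label{le:conf}
Let $\nu\le l$. Given $\Fc_l$, outside an event of probability $(2|\Vc|+1)e^{-H}$, we have $K_V(l,n)\ge k_V$ for all $V$, and $K_V'\le C\Lambda\kappa_{n'}(V)$ whenever $K_V'$ is used. For every $\nu$, the conditional probability of $K_{\{0\}}(l,n)<N_0$ is at most $e^{-H}$.
\end{lemma}

\begin{proof}
By \eqref{eq:T1}, the streams in $V$ are counted in $R_V$ independently, each with probability at least $1/2$. If $k_V>8H$, Hoeffding's inequality bounds $\Pb(R_V<k_V/4)$ by $e^{-k_V/8}\le e^{-H}$. If $k_V\le8H$, then $K_V^\circ\ge k_V$ always. For $V=\{0\}$ this argument does not involve $\nu$.

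Let $G_J=\sum_{i\in J}\delta_{\theta_i}$. Since $\EV e^{-G_J(V)}\le e^{-\pi k_V/2}$, we have $G_J(V)\ge\pi k_V/2-H$ with probability at least $1-e^{-H}$. Given $J$, the $\mathbf X_i$ are independent with densities $p_{\theta_i}^{n'}$. Bernstein's inequality and a union bound give $G_J\in\mathcal C$ with probability at least $1-e^{-H}$. On these events $K_V'\ge k_V$.

Now let $G_J$ and $G$ both lie in $\mathcal C$. Take $g_1,g_2\in\mathcal P$ within distance $1$ of $G_Jp^{n'}$ and $Gp^{n'}$. For the corresponding $\phi$ put $\Delta=\int\phi(g_1-g_2)=\int\phi^2(g_1+g_2)$. The two constraints give
\[
\Delta\le2+2\Lambda+2\sqrt{\Lambda(\Delta+2)},
\]
so $\Delta\le C\Lambda$. As $\mathsf h^2(g_1,g_2)\le\Delta$, the triangle inequality yields $\mathsf h^2(Gp^{n'},G_Jp^{n'})\le C\Lambda$. Since $G_J\le G_\theta$, Lemma~\ref{le:basic}(ii) gives $G(V)\le C\Lambda\kappa_{n'}(V)$.
\end{proof}

\subsection{The rule and its error probabilities}

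For a label vector $d$, define the margin and the evidence of a change by
\[
\Gamma(l,n)=\min_i\ \min_{V:\lambda(V)\ne d_i}\big[Y_i^V(l,n)-\log K_V(l,n)\big],\qquad S(j,l)=\sum_{i:d_i\ne0}Y_i^{\{0\}}(j,l).
\]
On a window $(j,n]$, let $d_i$ be the label of a cell that minimizes $Y_i^V(j,n)-\log K_V(j,n)$. Let $m$ be the number of nonzero $d_i$. The vector $d$ is \emph{accepted} if $m\ge1$, $n-j\le w_m$, and
\begin{enumerate}
\item[(a)] $\Gamma(j,n)\ge h_m$;
\item[(b)] $S(j,n)\ge\log(8w^2/\alpha)+\log\binom Nm+m\log2$;
\item[(c)] for every $l$ with $j<l<n$, at least one of the following holds:
\begin{enumerate}
\item[(c1)] $\Gamma(l,n)\ge0$ and $\Gamma(l,n)+S(j,l)^+\ge h_m$;
\item[(c2)] $S(j,l)\ge h_m+m\log\big(2eK_+(l,n)/m\big)$.
\end{enumerate}
\end{enumerate}
The procedure $\delta^\ve$ stops at the first $n$ at which some window $(j,n]$ gives an accepted vector, and reports that vector. Condition (c) excludes the possibility that the change came at time $l$ with other labels.

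\begin{lemma}\label{le:pfa}
For $\delta^\ve$ we have $\Pb^*(T=n\mid T\ge n)\le\alpha/(4w)$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:T1} and a union bound over the sets $\{i:d_i\ne0\}$, condition (b) holds on $(j,n]$ with probability at most $\alpha/(8w^2)$, given $\Fc_j$. Hence $\Pb^*(T=n)\le\frac{\alpha}{8w}\Pb^*(T>(n-w)^+)$. If the claim holds before time $n$, then $\Pb^*(T\ge n)\ge\frac34\Pb^*(T>(n-w)^+)$. So it holds at time $n$.
\end{proof}

\begin{lemma}\label{le:pmi}
There is $C_1$, depending only on $M$ and $|\Vc|$, such that the following holds. If $\delta^\ve$ satisfies $\EV_{\nu,\theta}[(T-\nu)^+\mid\Fc_\nu]\le2w_k$, then it satisfies the second constraint in \eqref{eq:class} at $(\nu,\theta)$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $M$ and $|\Vc|$. Let $V_i$ be the cell of $\theta_i$. For $d\ne\lambda(\theta)$, let $B(d)$ be the set of wrongly labelled streams and $z(d)\ge1$ its size. Put
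\[
\omega(d)=\prod_{i\in B(d)}k_{V_i}^{-1},\qquad \mathcal E_d(l,n)=\omega(d)\prod_{i\in B(d)}e^{Y_i^{V_i}(l,n)} .
\]
Since $\sum_i1/k_{V_i}\le|\Vc|$, the sum of $\omega(d)$ over $\{d:z(d)=z\}$ is at most $(M|\Vc|)^z/z!$. Thus
\begin{equation}\label{eq:omega}
\sum_{d\ne\lambda(\theta)}(1+z(d))\,\omega(d)\le C.
\end{equation}
For $l\ge\nu$ we have $\EV[\mathcal E_d(l,n)\mid\Fc_l]\le\omega(d)$ by \eqref{eq:T1}. If the bounds $K_V(l,n)$ are correct and $\Gamma(l,n)\ge0$, then $\mathcal E_d(l,n)\ge e^{\Gamma(l,n)}$.

\emph{Windows with $j\ge\nu$.} Condition on $\Fc_j$. The probability that a given wrong $d$ satisfies (a) on a given window, with correct bounds $K_V$, is at most $\omega(d)e^{-h_m}$. There are at most $w_m$ windows to consider. Since $m\le k+z(d)$, we have $w_k\le(1+z(d))w_m$. By \eqref{eq:omega} and Lemma~\ref{le:conf}, a wrong vector is accepted on some window starting at $j$ with probability at most $C\beta e^{-C_1}/w_k$. Also
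\[
\sum_{j\ge\nu}\Pb_{\nu,\theta}(T>j)\le2w_k\,\Pb^*(T>\nu).
\]
So these windows contribute at most $C\beta e^{-C_1}$ to the conditional error probability.

\emph{Windows with $j<\nu<n$.} Let $\ell=n-j\le w$ and $h=c+3\log\ell+C_1$. Then $H\ge h$, and $h_m\ge h$ for any accepted vector. Condition on $\Fc_j$. Outside probability $Ce^{-h}$, the bounds $K_V(\nu,n)$ and $K_{\{0\}}(j,n)$ are correct. A wrong acceptance then falls into one of three cases.

First, some unaffected stream may have $d_i\ne0$. By (a) it has $Y_i^{\{0\}}(j,n)\ge h+\log N_0$. This has probability at most $e^{-h}$.

Second, (c1) may hold at $l=\nu$. Then $(1+e^{S(j,\nu)})\,\mathcal E_d(\nu,n)\ge e^h$. All streams follow $f_0$ on $(j,\nu]$, so the left side has mean at most $2\omega(d)$. By \eqref{eq:omega} the total probability is at most $Ce^{-h}$.

Third, (c2) may hold at $l=\nu$ with $\{i:d_i\ne0\}$ inside the affected set. Since $K_+\ge k$, this has probability at most $\sum_{m\ge1}\binom km(2ek/m)^{-m}e^{-h}\le e^{-h}$.

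There are fewer than $\ell$ such windows of length $\ell$. By Lemma~\ref{le:pfa}, $\Pb^*(T>j)\le\frac43\Pb^*(T>\nu)$ for each of them. They contribute at most $C\beta e^{-C_1}\sum_\ell\ell^{-2}$. Now take $C_1$ large.
\end{proof}

\section{Information lower bounds}\label{sec:lb}

In this section the partition may depend on $\beta$, and its mesh tends to zero.

Given a procedure, apply it to a uniformly permuted copy of the streams and undo the permutation in $d$. This does not change $\Pb^*(T>\nu)$. The new procedure is therefore in the same class, and its risks $\Rc_\theta$ and $\Rc_{\mathbf N}$ are no larger. So we consider only \emph{symmetric} procedures in $\Hc(\alpha,\beta)$. We argue along arbitrary sequences with $\beta\to0$ and pass to subsequences freely.

\begin{lemma}\label{le:flip}
Let $U,V$ be cells with different labels. Let the configuration $\theta$ consist of fixed values and of $m\ge0$ values drawn independently from a law $\mu$ on $V$. Let $J$ be a nonempty set of streams with fixed values in $U$. Assume that replacing one of these by a value in $V$ does not give the zero vector. Let $I=\infty$, or let $m=0$ and $I=I_\theta$. Put $a=\log|J|$ and $b=c+\log(m+1)$. If $L=O(n)$ and
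\[
n\le(1-\ve)\,\tau_{UV}(b,a,I)
\]
for a fixed $\ve>0$, then $\Pb(T\le n)\to0$, where $\Pb$ is $\Pb_{0,\theta}$ averaged over the random values.
\end{lemma}

\begin{proof}
Since misidentification has probability at most $\beta$, it suffices to treat $\{T\le n,\ d=\lambda(\theta)\}$.

For $i\in J$ draw $v_i\sim\mu$ independently, and let $\theta^i$ be $\theta$ with $v_i$ in place $i$. In $\theta^i$, the $m+1$ streams drawn from $\mu$ are exchangeable. Giving exactly one of them the label of $U$, and labelling all other streams correctly, defines $m+1$ disjoint and equally likely errors. So, on average, $\Pb_{l,\theta^i}(l<T\le l',\,d=\lambda(\theta))\le e^{-b}$ for all $l<l'$. Change the measure on $\Fc_{l'}$ and average over $i\in J$. This gives
\begin{equation}\label{eq:flip}
\EV\big[e^{-\Sigma_l}W_{l,l'};\ l<T\le l',\ d=\lambda(\theta)\big]\le e^{-b},
\end{equation}
where
\[
\Sigma_l=\sum_{i:\theta_i\ne0}Z_i^{\theta_i0}(0,l),\qquad W_{l,l'}=\frac1{|J|}\sum_{i\in J}e^{-Z_i^{\theta_iv_i}(l,l')} .
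\]
The terms of $W_{l,l'}$ are independent. Along a subsequence, $U$ and $V$ shrink to points $u$ and $v$, and $a/n\to\bar a$, $b/n\to\bar b$, $I\to\bar I\le\infty$. With $D_\rho=D_\rho(u,v)$, the hypothesis gives
\begin{equation}\label{eq:limit}
\min\{D_\rho,\bar I\}\le(1-\ve)(\bar b+\rho\bar a)\qquad\text{for all }\rho>0 .
\end{equation}

\emph{Case $\bar b=0$.} Letting $\rho\downarrow0$ gives $I(v,u)<\bar a$. Choose $\gamma$ strictly between these numbers. Replace each term of $W_{0,n}$ by zero when it exceeds $e^{\gamma n}$. By a change of measure and $(\mathbf A_2)$, the truncated terms have means tending uniformly to $1$. Their variances are at most $e^{\gamma n}=o(|J|)$. So $W_{0,n}\ge1/2$ with probability tending to one, and \eqref{eq:flip} bounds our event by $2\beta+o(1)$.

\emph{Case $\bar b>0$.} Put $F(y)=\sup_{\rho\ge0}(yD_\rho-\rho\bar a)$, so that $0\le F(y)\le yI^*$. We claim that if $n'=l'-l\sim yn$ with $y>0$, then for each $\eta>0$
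\begin{equation}\label{eq:rem}
\Pb\big(W_{l,l'}\ge e^{-n(F(y)+\eta)}\big)\to1 .
\end{equation}
If $\bar a=0$, then $F(y)=yI(u,v)$, and a single term suffices by $(\mathbf A_2)$.

Let $\bar a>0$. Fix $\rho>0$, put $s=\rho/(1+\rho)$, and write $Z=Z_i^{\theta_iv_i}(l,l')$ and $D'_\rho=dD_\rho/d\rho$. Tilt the law of stream $i$ by $e^{-(1-s)Z}$. Apply $(\mathbf A_2)$ at values on both sides of $s$ and use Chernoff's bound. Under the tilted law, $Z/n'$ then converges in probability to $-\psi'(s)=D_\rho-(1+\rho)D_\rho'$. Undoing the tilt gives, for any $\eta'>0$ and uniformly in $i$,
\[
\Pb\big(Z\le n'(D_\rho-(1+\rho)D'_\rho+\eta')\big)\ge e^{-n'(D'_\rho+\eta')}\quad\text{eventually}.
\]
If $D'_\rho+\eta'<\bar a/y$, the expected number of $i\in J$ with this property tends to infinity. By Chebyshev's inequality, $W_{l,l'}\ge\frac12e^{-n'(D_\rho-\rho D'_\rho+2\eta')}$ with probability tending to one. Let $\rho$ decrease to $\rho_0=\inf\{\rho:D'_\rho<\bar a/y\}$, which is finite. Then $D_\rho-\rho D'_\rho\to D_{\rho_0}-\rho_0\bar a/y\le F(y)/y$. This proves \eqref{eq:rem}.

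If $\bar I=\infty$, then $F(1)\le(1-\ve)\bar b$ by \eqref{eq:limit}. Use \eqref{eq:flip} and \eqref{eq:rem} with $l=0$ and $l'=n$.

If $\bar I<\infty$, the function $x\bar I+(1-x)D_\rho-\rho\bar a$ is affine in $x\in[0,1]$ and concave in $\rho$. By Sion's minimax theorem and \eqref{eq:limit}, some $x$ satisfies $x\bar I+F(1-x)\le(1-\ve)\bar b$. Split $(0,1]$ into $(x,1]$ and finitely many short subintervals of $(0,x]$. Each piece $(x',x'']$ then has $x'\bar I+F(x''-x')\le(1-\ve/2)\bar b$. Take $l=\lfloor x'n\rfloor$ and $l'=\lfloor x''n\rfloor$. By $(\mathbf A_2)$, $\Sigma_l\le n(x'\bar I+\eta)$ with probability tending to one. For small $\eta$, \eqref{eq:flip} and \eqref{eq:rem} give $\Pb(l<T\le l',\,d=\lambda(\theta))\to0$. Sum over the pieces.
\end{proof}

\begin{theorem}\label{th:lb}
Under $(\mathbf A_1)$ and $(\mathbf A_2)$, every $\delta\in\Hc(\alpha,\beta)$ satisfies
\[
\Rc_\theta(\delta)\ge(1-o(1))\,n_\theta^r,\qquad\Rc_{\mathbf N}(\delta)\ge(1-o(1))\sup_{\theta\in\Theta(\mathbf N)}(n_\theta^+)^r,
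\]
uniformly in $\delta$.
\end{theorem}

\begin{proof}
Fix a small $\ve>0$ and put $n=\lfloor(1-2\ve)n_\theta\rfloor$, so that $L=O(n)$. For the first bound it suffices to find $\theta'\in\Nc(\theta)$ with $\Pb_{0,\theta'}(T\le n)\to0$.

\emph{The term $t_1$.} Suppose $n_\theta=t_1$. The vector $\lambda(\theta)$ has at least $\binom Nk$ distinct permutations. By symmetry, $\Pb^*(T\le n,\,d=\lambda(\theta))\le n\alpha/\binom Nk$. By $(\mathbf A_2)$, $\EV_{0,\theta}(\Sigma_n-nI_\theta)^+=o(nk)$. Hence
\[
\Pb_{0,\theta}(T\le n)\le\beta+n\,e^{-t_1I_\theta+(1+\ve)nI_\theta}+o(1)\to0 .
\]

\emph{The term $t_2$.} If $n\le(1-\ve)t_2$, apply Lemma~\ref{le:flip} to $\theta$ with $m=0$ and $I=I_\theta$, taking for $J$ all streams in $U$.

\emph{The term $t_3$.} Suppose $n_\theta=t_3$. By the minimality of $t_3$ and the monotonicity of $\kappa_n$, some active $(U,V)$ satisfies
\begin{equation}\label{eq:viol}
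t_3-1<\tau_{UV}(c+\log\kappa,\log k_U),\qquad\kappa=\kappa_n(V).
\end{equation}
If $V=\{0\}$ and $k=1$, the right side is at most $(1+o(1))(c+\log4N)/I_\theta$. By \eqref{eq:floor} this is at most $(1+o(1))t_2$, and the previous step applies. So assume $V\ne\{0\}$ or $k\ge2$. If $\log\kappa=o(L)$, apply Lemma~\ref{le:flip} to $\theta$ with $m=0$ and $I=\infty$, using Lemma~\ref{le:basic}(i). It remains to treat $\kappa\ge e^{\eta L}$ for a fixed $\eta>0$.

Choose $G$ in \eqref{eq:kappa} with $G(V)\ge\kappa/2$. Put $\mu_0=G_\theta/N$ and $\mu_1=G/G(\Theta)$. Normalizing the two square roots in $L^2$ gives $\mathsf h^2(\mu_0p^n,\mu_1p^n)\le4/N$. Select each stream independently with probability $L^{-2}$. In experiment $e\in\{0,1\}$, redraw the parameters of the selected streams independently from $\mu_e$, and let the change occur at time $0$. On average $N/L^2$ streams are selected. The laws of the first $n$ observations in the two experiments therefore differ by at most $2/L$ in total variation.

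In experiment $1$, condition on the selection, on which redrawn values fall in $V$, and on all other values. With probability tending to one:
\begin{itemize}
\item the number $m$ of redrawn values in $V$ is at least $\kappa/(16L^2)$, since $\mu_1(V)\ge\kappa/(8N)$;
\item the set $J$ of unselected streams in $U$ has at least $k_U/2$ elements;
\item at least $\min(k,2)$ affected streams are unselected.
\end{itemize}
By \eqref{eq:viol} and Lemma~\ref{le:basic}(i), Lemma~\ref{le:flip} applies with $I=\infty$. So $\Pb(T\le n)\to0$ in experiment $1$, and hence also in experiment $0$.

In experiment $0$, the expected number of altered coordinates is at most $2k/L^2$. So the new configuration $\theta'$ has $\|G_{\theta'}-G_\theta\|\le k/L$ with probability at least $1-4/L$. A value that occurs $k'$ times in $\theta$ is redrawn a binomial number of times, with mean $k'/L^2$. This number exceeds $(L-1)k'$ with probability at most $(e/L^2)^{L-1}$. There are at most $N\le e^L$ values. Thus $\theta'\in\Nc(\theta)$ with probability tending to one, and the required $\theta'$ exists.

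\emph{The minimax bound.} Use $n_\theta^+$ in place of $n_\theta$. The arguments for $t_1$, for $t_2$ and for the case $V=\{0\}$, $k=1$ involve only $\theta$ itself. Otherwise let $(U,V)$ attain $t_3^+$. Move all streams with label $\lambda(V)$ to one point of $V$; this preserves $\mathbf N$ and $k_U$. Apply Lemma~\ref{le:flip} with $m=N_{\lambda(V)}$ and $I=\infty$.
\end{proof}

\section{Upper bounds and asymptotic optimality}\label{sec:ub}

\begin{proposition}\label{pr:delay}
Fix $\ve$ and $\Vc$ as in Section~\ref{sec:proc}. Let $\bar n=n_\theta^+$, or, under $(\mathbf A_3)$, let $\bar n=n_\theta$. Put $\ell=\lceil(1+10\ve)\bar n\rceil$. Under $\Pb_{\nu,\theta}$ and given $\Fc_j$, the vector $\lambda(\theta)$ is accepted on $(j,j+\ell]$ with probability $1-o(1)$, uniformly in $j\ge\nu$ and in the history.
\end{proposition}

\begin{proof}
Let $b_V=\log(1+N_{\lambda(V)})$ in the first case and $b_V=\log\kappa_{t_3}(V)$ in the second. In both cases $b_{\{0\}}\ge\log(1+N_0)$. By Lemma~\ref{le:basic}(i), each active $(U,V)$ has $\rho,\rho'\in\Gc$ with
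\begin{align}
c+b_V+\rho\log k_U&\le(1+\ve)\,\bar n\,D_\rho(U,V),\label{eq:r1}\\
c+\rho'\log k_U&\le(1+\ve)\,\bar n\min\{D_{\rho'}(U,V),I_\theta\}\qquad(V\ne\{0\}).\label{eq:r2}
\end{align}
The rates on the right are bounded away from zero. By Lemma~\ref{le:basic}(iii), $L=O(\ell)$ and $\ell\le w_k=O(\ell)$. Also $w\le kw_k$. Hence $h_k=c+O(\log\ell)$, $\log H=O(\log\ell)$ and $\log w=O(k\log\ell)$.

Let $n=j+\ell$. For $j\le l\le n$ write $x=l-j$ and $y=n-l$, and put $y_0=\log^+N_0/((1-3\ve)I_*)$. Compute $\Gamma$ and $S$ with $d=\lambda(\theta)$. We claim that, with probability $1-o(1)$, the following hold for all $l$ for which they are defined, all active $(U,V)$ and all $\varrho\in\Gc$:
\begin{align}
\min_{i:\theta_i\in U}Y_i^V(l,n)&\ge(1-\ve)yD_\varrho(U,V)-\varrho\log k_U-O(\log\ell),\label{eq:G1}\\
S(j,l)&\ge(1-3\ve)xI_\theta-O(k\log\ell),\label{eq:G2}\\
\log(K_+(l,n)/k)&\le(1-3\ve)I_*(y_0-y)^++O(\log\ell),\label{eq:G3}\\
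\log K_V(l,n)&\le b_V+O(\log\ell)\qquad\text{if }y\ge(1+5\ve)\bar n .\label{eq:G4}
\end{align}
We use Markov's inequality at level $\ell^{-2}$ and a union bound over $l$. Then \eqref{eq:G1} follows from \eqref{eq:T2}. So does \eqref{eq:G2}, by independence and \eqref{eq:rates}.

By \eqref{eq:T2}, a stream in $U$ is counted in $R_V$ with probability at most $Ce^{-(1-\ve)yD_\varrho(U,V)/\varrho}$. Take $U=\{0\}$ and $\varrho=\rho_1$, and use \eqref{eq:rates}. For $V\ne\{0\}$ this gives $R_V\le k+C\ell^2N_0e^{-(1-3\ve)yI_*}$, and hence \eqref{eq:G3}.

If $y\ge(1+5\ve)\bar n$, take $\varrho=\rho$ from \eqref{eq:r1}. Each cell of another label then contributes $O(1)$ to the mean of $R_V$, so $R_V\le N_{\lambda(V)}+C\ell^2$. This proves \eqref{eq:G4} in the first case, and for $V=\{0\}$ in the second. For the other cells use Lemma~\ref{le:conf}. Here $n'=y-r_0\ge t_3$, so $\kappa_{n'}\le\kappa_{t_3}$ and $\log N=O(n')$. Thus $\log\Lambda=O(\log\ell)$ by $(\mathbf A_3)$(ii). The exceptional events have total probability $O(\ell e^{-H})=o(1)$. This proves the claim.

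By \eqref{eq:T1} and Lemma~\ref{le:conf}, with probability $1-O(\beta)$ we also have
\begin{equation}\label{eq:G5}
Y_i^{V_i}(j,n)-\log K_{V_i}(j,n)<c\qquad\text{for all $i$, where $V_i$ is the cell of $\theta_i$}.
\end{equation}
We now check the acceptance conditions on these events, for small $\beta$.

If $y\ge(1+5\ve)\bar n$, then \eqref{eq:r1}, \eqref{eq:G1} and \eqref{eq:G4} give
\[
\Gamma(l,n)\ge c+\ve\bar n\min_{U,V}D_\rho(U,V)-O(\log\ell)\ge h_k .
\]
So (c1) holds for these $l$, and $l=j$ gives (a). Together with \eqref{eq:G5}, this shows that the candidate vector on $(j,n]$ is $\lambda(\theta)$. Condition (b) follows from \eqref{eq:G2}, because $(1-3\ve)\ell\ge t_1+\ve\bar n$.

Now let $y<(1+5\ve)\bar n$. Then $x>5\ve\bar n$, and \eqref{eq:G2} gives $S(j,l)\ge(1-4\ve)xI_\theta$. By \eqref{eq:G3} and $kI_*\le I_\theta$, the right side of (c2) is at most
\[
c+(1-3\ve)I_\theta(y_0-y)^++O(k\log\ell).
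\]
If $y\le y_0$, then by \eqref{eq:G2} and \eqref{eq:floor} the left side of (c2) exceeds this by at least
\[
I_\theta\big[(1-3\ve)\ell-c/I_\theta-(\log^+N_0)/I_*-O(\log\ell)\big]\ge I_\theta[\ve\bar n-O(\log\ell)]>0 .
\]
If $y>y_0$ and $(1-4\ve)xI_\theta\ge c$, then (c2) again follows from \eqref{eq:G2}.

The remaining case is $y>y_0$ and $(1-4\ve)xI_\theta<c$. Since $x>5\ve\bar n$ and $c=O(\bar n)$, here $k=O(1)$. For $V\ne\{0\}$ we then have $\log K_V=O(\log\ell)$ by \eqref{eq:G3}, and we use \eqref{eq:r2}. For $V=\{0\}$ we have $\log K_V\le\log N\le b_V+O(1)$ and $D_\rho(U,V)\le I_\theta$, and we use \eqref{eq:r1}. Let $D$ be the rate on the right side of the inequality used. For $\theta_i\in U$, \eqref{eq:G1} gives
\[
(1-4\ve)xI_\theta+Y_i^V(l,n)-\log K_V(l,n)\ge c+\big[(1-4\ve)\ell-(1+\ve)\bar n\big]D-O(\log\ell)\ge h_k .
\]
Hence $\Gamma(l,n)\ge h_k-c>0$ and $\Gamma(l,n)+S(j,l)\ge h_k$, which is (c1).
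\end{proof}

\begin{theorem}\label{th:main}
Assume $(\mathbf A_1)$ and $(\mathbf A_2)$. There are partitions $\Vc_\beta$ with mesh tending to zero and, for all small $\beta$, procedures $\delta^*\in\Hc(\alpha,\beta)$ that do not depend on $\theta$, $\mathbf N$ or $r$, with the following properties. The limits are as $\beta\to0$, uniformly in $N\ge2$ and $\alpha\in(0,1)$, for each $r\ge1$.
\begin{enumerate}
\item[(i)] \emph{Pointwise optimality.} If $(\mathbf A_3)$ holds, then uniformly over all configurations,
\begin{equation}\label{eq:pw}
\Rc_\theta(\delta^*)\sim\inf_{\delta\in\Hc(\alpha,\beta)}\Rc_\theta(\delta)\sim n_\theta^r .
\end{equation}
\item[(ii)] \emph{Minimax optimality.} Uniformly over all label counts,
\[
\Rc_{\mathbf N}(\delta^*)\sim\inf_{\delta\in\Hc(\alpha,\beta)}\Rc_{\mathbf N}(\delta)\sim\sup_{\theta\in\Theta(\mathbf N)}(n^+_\theta)^r .
\]
\item[(iii)] Without $(\mathbf A_3)$, \eqref{eq:pw} still holds, and $n_\theta\sim n_\theta^+$, if every $\Theta_q$ is a single point or if $\log k=o(L)$.
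\end{enumerate}
All statements remain true if $\Rc_{\nu,\theta}$ is replaced by Lorden's risk $\operatorname{ess\,sup}\EV_{\nu,\theta}[((T-\nu)^+)^r\mid\Fc_\nu]$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:delay} to consecutive windows. For $\delta^\ve$ this gives $\Pb_{\nu,\theta}(T>\nu+i\ell\mid\Fc_\nu)\le q_\beta^i$ for all $i\ge1$, where $q_\beta\to0$ uniformly. Hence
\[
\EV_{\nu,\theta}\big[((T-\nu)^+)^r\mid\Fc_\nu\big]\le(1+o(1))(1+10\ve)^r\,\bar n^r .
\]
In particular the hypothesis of Lemma~\ref{le:pmi} holds for small $\beta$. With Lemma~\ref{le:pfa}, this gives $\delta^\ve\in\Hc(\alpha,\beta)$.

Let $\ve$ and the mesh tend to zero so slowly that these conclusions persist, that $q_\beta\to0$ and that $|\Vc_\beta|\le c$. Call the resulting procedure $\delta^*$. Lemma~\ref{le:basic}(iv) extends the upper bound to $\Nc(\theta)$. Comparison with Theorem~\ref{th:lb} proves (i) and (ii).

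If the classes are points, then $\kappa_n(V)\ge1+N_{\lambda(V)}$, so $n_\theta^+\le n_\theta$. If $\log k=o(L)$, then $\log(1+N_{\lambda(V)})\le\log\kappa_n(V)+o(L)$ for every $V$. Lemma~\ref{le:basic}(i) then gives $n_\theta^+\le(1+o(1))n_\theta$. In both cases the upper and lower bounds meet, which proves (iii). Finally, the upper bounds were proved for Lorden's risk, which is at least $\Rc_{\nu,\theta}$.
\end{proof}

\begin{remark}
For i.i.d.\ data, Theorem~\ref{th:main} also holds when the first constraint in \eqref{eq:class} is weakened to $\EV^*T\ge1/\alpha$. That constraint enters the lower bound only through $t_1$. If $\EV^*T\ge1/\alpha$, some $\nu$ has $\Pb^*(T\le\nu+n\mid T>\nu)\le n\alpha$. Apply the same argument after time $\nu$, conditionally on $T>\nu$.
\end{remark}

\begin{remark}
For fixed $N$, all counts are bounded, and $n_\theta$ reduces to the Kullback--Leibler expression
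\[
\max\Big\{\frac{|\log\alpha|}{I_\theta},\ \frac{|\log\beta|}{\min_i\min_{v:\lambda(v)\ne\lambda(\theta_i)}I(\theta_i,v)}\Big\}.
\]
The effects described below appear when $\log N$ is not negligible.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Models that satisfy the conditions}

\emph{Exponential families.} Let the data be i.i.d.\ from a minimal family $f_u=\exp(u\cdot t(x)-\varphi(u))$, with $\Theta$ compact in the interior of the natural parameter set. The expectation in $(\mathbf A_1)$ is
\[
\exp\big\{n[\varphi(v'+s(u-v))-\varphi(v')-s(\varphi(u)-\varphi(v))]\big\}.
\]
This gives $(\mathbf A_1)$ and $(\mathbf A_2)$ with $\psi=s\varphi(u)+(1-s)\varphi(v)-\varphi(su+(1-s)v)$.

For $(\mathbf A_3)$(ii) we use the polynomial approximation of \cite{GV}. Let $\mathbf t$ be the sum of the sufficient statistics. Given $C$, choose $R$ so that $|\mathbf t|>Rn$ has probability at most $e^{-Cn}$ under every $u$. On $\{|\mathbf t|\le Rn\}$, replace $p_u^n/p_0^n$ by its Taylor polynomial in $\mathbf t$ of degree $O(n)$, with error at most $e^{-Cn}$. Every mixture then lies within $2e^{-Cn}$ of a fixed linear space whose dimension is polynomial in $n$. A volume bound finishes the proof.

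\emph{Finite Markov chains.} Let $\Theta$ be a compact set of positive transition matrices, and let the chains start at a state $x_0$. Then $e^{-\psi(s;u,v)}$ is the Perron root of the matrix $(u_{xy}^sv_{xy}^{1-s})$. Conditions $(\mathbf A_1)$ and $(\mathbf A_2)$ follow from the Perron--Frobenius theorem and the bound $\operatorname{Var}Z^{uv}=O(n)$. In $(\mathbf A_3)$ take $r_0=1$ and $A=\{x_0\}$. The densities $p^n_u$ depend only on the transition counts, so they span a space of polynomial dimension.

\emph{Autoregressions.} Let $X_t=uX_{t-1}+\xi_t$, with $X_0=0$, standard normal noise and coefficients in a compact subset of $(-1,1)$. Put $a=v'+s(u-v)$ and $\varsigma=v'^2+s(u^2-v^2)-a^2$. For $v'$ near $v$ we have $|a|<1$ and $\varsigma>0$, since $\varsigma=s(1-s)(u-v)^2$ at $v'=v$. Given $X_l=x$, successive Gaussian integration shows that the expectation in $(\mathbf A_1)$ equals
\[
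e^{-y_nx^2/2}\prod_{j<n}(1+y_j)^{-1/2},\qquad y_0=0,\quad y_{j+1}=\varsigma+\frac{a^2y_j}{1+y_j}.
\]
The recursion is a contraction and $y_n\ge0$. So $(\mathbf A_1)$ holds uniformly in $x$, with $\psi=\frac12\log z$. Here $z$ is the larger root of
\[
z^2-\big(1+su^2+(1-s)v^2\big)z+\big(su+(1-s)v\big)^2=0 .
\]
Since $\sup_l\EV_uX_l^2<\infty$, Jensen's inequality gives the matching lower bound in $(\mathbf A_2)$. Finally, $Z^{uv}$ has variance $O(n)$ and mean $nI(u,v)+O(1)$, where $I(u,v)=(u-v)^2/(2-2u^2)$. Thus parts (ii) and (iii) of Theorem~\ref{th:main} apply.

\subsection{Gaussian means and hidden streams}\label{sec:hidden}

Let the observations be normal with mean $u$ and variance $1$. Then $D_\rho(u,v)=\frac\rho{1+\rho}\frac{(u-v)^2}2$, and
\[
\tau_{uv}(b,a)=\frac{2(\sqrt a+\sqrt b)^2}{(u-v)^2}.
\]
If $M=1$, $\Theta_1=\{u\}$ and $k<N$, the optimal delay is asymptotic to
\[
\frac2{u^2}\max\Big\{\frac{|\log\alpha|+\log\binom Nk}k,\ \big(\sqrt{\log N_0}+\sqrt{\log(k/\beta)}\big)^2,\ \big(\sqrt{\log k}+\sqrt{\log(N_0/\beta)}\big)^2\Big\}.
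\]
For composite hypotheses we need the hiding capacity.

\begin{proposition}
Let $\Theta$ be finite and $\log N=O(n)$. Then $\log\kappa_n(v)=\max\{\log^+k_v,B\}+O(\log n)$, where
\[
B=\min_{x\in\mathbb R}\Big\{\frac{n(x-v)^2}2+\frac12\max_{u:k_u\ge1}\Big(\log k_u-\frac{n(x-u)^2}2\Big)^+\Big\}.
\]
\end{proposition}

\begin{proof}
The sample mean is sufficient. Put $q_u(x)=e^{-n(x-u)^2/2}$ and $g=\sum k_uq_u$. Note that $B\le\frac12\log N$, so the minimizer stays bounded.

Add mass $m=e^B/n$ at $v$. Then $mq_v\le\max(1,\sqrt g)/n$, so
\[
(\sqrt{g+mq_v}-\sqrt g)^2\le\min\{mq_v,\ m^2q_v^2/g\}\le1/n .
\]
Integrate against $\sqrt{n/2\pi}\,dx$. A large fixed interval contributes $O(n^{-1/2})$, and its complement contributes $o(1)$ through the bound $mq_v$. Thus $\kappa_n(v)\ge m$ for large $n$. Also $\kappa_n(v)\ge1+k_v$.

Conversely, the densities $f_u$ are linearly independent. So some bounded $\chi$ has $\EV_u\chi(X_n)=\mathbf 1\{u=v\}$ for all $u\in\Theta$. Let $A'$ be the event that the mean of the first $n-1$ observations is within $1/n$ of the minimizer $x$. Under $u$, its probability $P_u(A')$ is of order $n^{-1/2}q_u(x)$. For $G$ as in \eqref{eq:kappa}, the Cauchy--Schwarz inequality gives
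\[
|G(\{v\})-k_v|\,P_v(A')=\Big|\int\mathbf 1_{A'}\chi(X_n)\,(G-G_\theta)p^n\Big|\le C\Big(1+\sqrt{\textstyle\sum_uk_uP_u(A')}\Big).
\]
Hence $G(\{v\})\le k_v+C\sqrt n\,e^B$.
\end{proof}

Take $M=1$ and $\Theta_1=\{v,u\}$ with $0<v<u$. Let $\alpha=\beta=N^{-c_0}$, and let $k\sim N^{b_0}$ streams change to $u$, where $0<b_0<1$. \emph{No stream changes to $v$.} Write $n=2\mu^2\log N$ and $\Delta=\mu(u-v)$. The definition of $t_3$ requires $\mu v\ge1$ and $\mu u\ge1+\sqrt{b_0}$, and then the null streams play no part in $B$. The proposition gives $\kappa_n(v)=N^{\varkappa(\Delta)+o(1)}$, with
\[
\varkappa(\Delta)=b_0/2-\Delta^2\quad(\Delta^2\le b_0/4),\qquad\varkappa(\Delta)=\big((\sqrt{b_0}-\Delta)^+\big)^2\quad(\Delta^2>b_0/4).
\]
This is the detection boundary for sparse mixtures of Ingster \cite{Ing} and Donoho and Jin \cite{DJ}, applied within the affected streams. The terms $t_1$ and $t_2$ are asymptotically no larger than $t_3$. The optimal delay is therefore asymptotic to $2\mu^2\log N$, where $\mu$ is the least number with
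\[
\mu u\ge1+\sqrt{c_0+b_0},\qquad\mu v\ge1+\sqrt{c_0+\varkappa(\mu(u-v))}.
\]

For example, let $c_0=1$, $b_0=9/16$ and $u=9v/8$. Then $z=\mu v$ solves $65z^2-128z-18=0$, and the delay is about $8.83\,v^{-2}\log N$. A correction for the true number of streams at $v$ would suggest $8\,v^{-2}\log N$, which no procedure attains. A correction for the number of affected streams gives $10.125\,v^{-2}\log N$, which is not optimal.

\subsection{Confusion with a later change}

Let the data be i.i.d., with $M=1$, $\Theta_1=\{v\}$, $k=1$ and $\alpha=\beta$. Suppose $I(0,v)>I(v,0)$, as for a decrease in a Gaussian variance. Let $\rho^*$ solve $D_\rho(0,v)=I(v,0)$. Then $\rho^*>1$, because $D_1(0,v)=D_1(v,0)<I(v,0)$. If $c/\log N$ tends to a sufficiently large constant, then
\[
t_1\sim t_3^+\sim\frac{c+\log N}{I(v,0)},\qquad t_2\sim\frac{c+\rho^*\log N}{I(v,0)} .
\]
So the optimal delay is $t_2$, and it strictly exceeds the other two terms. The hardest alternative is a change that comes later and also affects one more stream.

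\section{Conclusion}

1. Theorem~\ref{th:main} determines the first-order delay of detection and identification for any number of streams, any affected subset and all change points. For composite hypotheses, the pointwise delay depends on the hiding capacity \eqref{eq:kappa}, and therefore on streams that are absent from the true configuration.

2. The streams are assumed independent, with a common model and separated classes $\Theta_q$. For autoregressions with composite hypotheses and $\log k$ comparable to $L$, we have proved minimax optimality but not pointwise optimality, because $(\mathbf A_3)$(i) fails.

3. With the crude bounds alone, $\delta^\ve$ needs $N$ times a polynomial in $w$ operations per time step, and this version suffices for parts (ii) and (iii) of Theorem~\ref{th:main}. The refined bounds require convex programs with very many constraints. A fast algorithm for part (i), and the second-order terms of the delay, remain open.

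\end{document}
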